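# Anti-self-dual almost Einstein structures on closed four-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** An almost Einstein manifold is Einstein away from a scale singularity set, which serves as a conformal infinity. Gover has asked which closed manifolds carry such a structure. We prove that $m\mathbb{CP}^2\#n\overline{\mathbb{CP}}{}^2$ carries a smooth anti-self-dual almost Einstein structure whenever $n\ge 19m+18$, and that $6\overline{\mathbb{CP}}{}^2$ does too. These simply connected manifolds have no Einstein metric. It follows that, up to homeomorphism, every closed simply connected smooth 4-manifold becomes almost Einstein after enough blow-ups. We also construct examples with any finitely presented fundamental group. The proofs use a first order form of the equations that is regular along the scale singularity set.

## 1. Introduction

In dimension four the Einstein equations restrict topology. A closed oriented Einstein 4-manifold satisfies the Hitchin–Thorpe inequality $2\chi\ge 3|\tau|$ [4]. So a connected sum of four or more projective planes has no Einstein metric, and every 4-manifold ceases to have one after enough blow-ups. Here we show that a slight weakening of the equations behaves quite differently.

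Let $(M^4,g)$ have Schouten tensor $P$, with trace $J$, and nonnegative Laplacian $\Delta$. Following Gover [15], a (directed) *almost Einstein* (AE) structure is a nontrivial smooth solution $\sigma$ of
$$\text{trace-free}(\nabla\nabla\sigma+\sigma P)=0,$$
taken up to the rescalings $(g,\sigma)\mapsto(\Omega^2g,\Omega\sigma)$. Equivalently, it is a conformal structure with a nonzero parallel standard tractor. The quantity $S=\frac12\sigma(J-\Delta)\sigma-|d\sigma|^2$ is constant. Off the *scale singularity set* $\Sigma=\{\sigma=0\}$, the metric $g^o=\sigma^{-2}g$ satisfies $\mathrm{Ric}=3Sg^o$. We call the structure *proper* if $S=-1$ and $\Sigma\neq\emptyset$. In that case $\Sigma$ is an umbilic hypersurface, and if $M$ is closed it cuts $M$ into Poincaré–Einstein manifolds [15, Theorem 1.2].

Gover proposed the AE condition as a candidate for uniformisation, and asked whether every closed manifold admits such a structure. We construct proper AE structures that are also *anti-self-dual* (ASD), meaning that $W^+=0$.

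**Theorem 1.1.** *Let $k,m\ge0$ and $n\ge 19m+6$. If $m=0$, suppose that $n\notin\{9,10,11,17\}$. Then*
$$k(S^1\times S^3)\ \#\ m\mathbb{CP}^2\ \#\ n\overline{\mathbb{CP}}{}^2,$$
*with its standard smooth structure, carries a proper ASD AE structure. None of these manifolds admits an Einstein metric.*

This gives a stable answer to Gover's question for simply connected topological types.

**Corollary 1.2.** *Let $M$ be a closed, simply connected, oriented smooth 4-manifold, and let $n\ge19b_+(M)+18$. Then $M\#n\overline{\mathbb{CP}}{}^2$ is homeomorphic to a manifold with a proper ASD AE structure.*

There is also no restriction on the fundamental group.

**Theorem 1.3.** *For every finitely presented group $G$ there is a closed oriented 4-manifold $M_G$ with $\pi_1(M_G)=G$ such that $M_G\#n\overline{\mathbb{CP}}{}^2$ carries a proper ASD AE structure for every $n\ge0$. For large $n$ it has no Einstein metric.*

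The closed proper AE 4-manifolds that we know from the literature are either conformally flat [15, 16] or Kähler metrics on minimal ruled surfaces [7, 19, 22]. They all have signature zero. Among them is $S^1\times S^3$, which has no Einstein metric, but the simply connected ones live on manifolds that do have Einstein metrics. Calderbank and Singer [6] found toric half conformally flat Poincaré–Einstein manifolds that continue across their conformal infinity, but the other side is an orbifold.

Theorem 1.1 also contrasts with the rigidity of half conformally flat Einstein metrics. The only closed examples of positive scalar curvature are $S^4$ and $\mathbb{CP}^2$ [17], and the known ones of negative scalar curvature are locally symmetric. The AE picture is closer to that of ASD conformal structures, which exist on $n\overline{\mathbb{CP}}{}^2$ [9, 21] and, by Taubes' theorem [26], on every closed oriented 4-manifold after enough blow-ups.

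We do not settle Gover's question without stabilisation. Nor do we obtain Corollary 1.2 up to diffeomorphism for exotic smooth structures. The bounds on $n$ are not claimed to be optimal.

Section 2 uses the description of ASD Einstein metrics by definite connections [10]. The connection has a simple pole along $\Sigma$, as in [11]. We observe that its equation extends to a polynomial first order system that does not degenerate there. Section 3 describes the building blocks, and Section 4 glues them into collapsing circle bundles. The way the Atiyah–Hitchin manifold balances the charges of these bundles is taken from the hyperkähler constructions of Foscolo [13] and Schroers–Singer [25]. Hitchin [18] had already found that manifold as a limit of self-dual Einstein orbifolds. Section 5 assembles the examples and identifies their topology.

## 2. Almost Einstein structures and connections with a pole

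All 4-manifolds are oriented, and $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. A subscript $0$ denotes the symmetric trace-free part of a $3\times3$ matrix.

An oriented orthonormal coframe determines a *standard frame* $\omega_i=e^i\wedge e^4+e^j\wedge e^k$ of $\Lambda^+$, and these frames orient $\Lambda^+$. A metric connection on an oriented Euclidean bundle $E$ of rank 3 is locally a triple of 1-forms $A_i$, with
$$(d^Aa)_i=da_i+A_j\wedge a_k-A_k\wedge a_j,\qquad F_i=dA_i+A_j\wedge A_k .$$
For hyperbolic half-space the Levi-Civita connection on $\Lambda^+$ is $A_i=dx_i/x_4$, and $F_i=\omega_i$. The curvature of $\Lambda^+$ consists of $W^+$ and the Ricci tensor. So for any metric, $F_i=\omega_i$ holds exactly when $W^+=0$ and $\mathrm{Ric}=-3g$.

If $\Gamma$ is the Levi-Civita connection of $g$ on $\Lambda^+$, then that of $\sigma^{-2}g$ is $\alpha/\sigma$, where
$$\alpha_i=\sigma\Gamma_i-\nabla\sigma\lrcorner\,\omega_i. \tag{2.1}$$

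Now let $\sigma$ be any smooth function with nowhere dense zero set $\Sigma$. A *$\sigma$-connection* on $E$ is a metric connection $A$ over $M\setminus\Sigma$ such that $\alpha=\sigma A$ extends smoothly in each local frame. These form an affine space under $\alpha\mapsto\alpha+a$, with $a\in\Omega^1(E)$. The forms
$$B_i=\sigma^2F_i=\sigma\,d\alpha_i+H_i,\qquad H_i=-d\sigma\wedge\alpha_i+\alpha_j\wedge\alpha_k,$$
are smooth. By inspection, $H_i\wedge H_j=0$ for $i\ne j$ and $H_i\wedge H_i=-2\,d\sigma\wedge\alpha_1\wedge\alpha_2\wedge\alpha_3$. Hence
$$(H\wedge H)_0=0\quad\text{identically in }\alpha, \tag{2.2}$$
and so
$$\mathcal Q(\alpha):=\sigma^{-1}(B\wedge B)_0=(2\,d\alpha\wedge H+\sigma\,d\alpha\wedge d\alpha)_0 \tag{2.3}$$
is a smooth section of $S^2_0E\otimes\Lambda^4$ on all of $M$.

If the matrix $B_i\wedge B_j$ is positive definite, there is a unique metric $g_B$ with $\Lambda^+=\mathrm{span}(B_i)$ and volume form $\frac16\sum B_i\wedge B_i$. We call $\alpha$ *admissible* if, in addition, $B:E\to\Lambda^+$ preserves orientation. We then identify $E$ with $\Lambda^+$ by the orthogonal part of this map.

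**Proposition 2.1.** *If $\alpha$ is admissible and $\mathcal Q(\alpha)=0$, then $(g_B,\sigma)$ is an ASD AE structure with $S=-1$. Conversely, given such a structure, (2.1) defines an admissible solution with $B_i=\omega_i$.*

**Proof:** Off $\Sigma$, the $F_i$ are a standard frame for $\sigma^{-2}g_B$. The Bianchi identity $d^AF=0$ says that the metric connection $A$ on $\Lambda^+$ is torsion-free, so it is the Levi-Civita connection (see [10]). Thus $W^+=0$ and $\sigma^{-2}g_B$ has Einstein constant $-3$. The equations extend across $\Sigma$ by continuity. The converse follows in the same way. $\square$

For any metric $g$, define $\mathcal D:\Omega^1(\Lambda^+)\to\Gamma(S^2_0\Lambda^+)$ by
$$(\mathcal Da)\,dv=2(d^\Gamma a\wedge\omega)_0 .$$
The equation $\mathcal D^*\psi=0$ says that $d^\Gamma(\sum_j\psi_{ij}\omega_j)=0$, which is the massless spin 2 equation.

**Lemma 2.2.** *At an admissible solution, the derivative of $\mathcal Q$ is $a\mapsto(\mathcal Da)\,dv$, computed with $g_B$. For any metrics $\hat g=\Omega^2g$, and in standard frames,*
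$$\hat{\mathcal D}(\Omega a)=\Omega^{-1}\mathcal Da,\qquad |\hat{\mathcal D}^*(\Omega^{-3}\psi)|_{\hat g}=\Omega^{-4}|\mathcal D^*\psi|_g .$$

**Proof:** Let $g$ and $\sigma\neq0$ be arbitrary, and let $A=\alpha/\sigma$ be given by (2.1). Put $\alpha^0_i=-\nabla\sigma\lrcorner\,\omega_i$, so that $H(\alpha^0)=|d\sigma|^2\omega$. Then
$$\sigma\, d^A(a/\sigma)=d^\Gamma a+\sigma^{-1}\dot H,$$
where $\dot H$ is the derivative of $H$ at $\alpha^0$ in the direction $a$. Differentiating (2.2) gives $(\dot H\wedge\omega)_0=0$ where $d\sigma\ne0$, and $\dot H=0$ elsewhere. Hence
$$\sigma\,(d^A(a/\sigma)\wedge\omega)_0=(d^\Gamma a\wedge\omega)_0 .$$
The variation of $B$ is $\sigma^2d^A(a/\sigma)$, so this proves the first claim. Taking $\sigma=1/\Omega$, and then taking adjoints, proves the others. $\square$

We shall use the Weitzenböck formula for the spin 2 operator (cf. [4, 16.73], [24]). For compactly supported $\psi$,
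$$\int|\mathcal D^*\psi|^2=c_0\int\Big(|\nabla\psi|^2+\tfrac12\mathrm{Sc}\,|\psi|^2+W^+*\psi*\psi\Big), \tag{2.4}$$
where $c_0>0$ and the last term is a universal contraction.

**Remark:** Rescaling $(\sigma,\alpha)$ by constants multiplies the term $\alpha_j\wedge\alpha_k$ of $H_i$ by a constant $\lambda>0$, relative to the other terms. The identities (2.2) and (2.3) hold for every $\lambda\geq0$, and we write $\mathcal Q_\lambda(\sigma,\alpha)$ for the resulting polynomial. We call $(\lambda,\sigma,\alpha)$ *exact* if it is admissible, $\mathcal Q_\lambda=0$, and either $\lambda>0$, or $\lambda=0$ and $\sigma=\pm1$. In the latter case $B=\pm d\alpha$ is a hyperkähler triple. In all exact cases $W^+=0$ and the derivative of $\mathcal Q_\lambda$ in $\alpha$ is $\mathcal D$.

## 3. The models

### 3.1. Ends and pieces

The *model end of charge $q\in\mathbb Z$* is the principal circle bundle over $\{r=|x|>R\}\subset\mathbb R^3$ with a connection form $\vartheta$ satisfying $d\vartheta=\frac q2*d(1/r)$. Its fibres have length $2\pi$, and it is oriented by $dx_1\wedge dx_2\wedge dx_3\wedge\vartheta$. Taub–NUT space, on $\mathbb R^4$, has charge 1. We write $O(r^\mu)$ for a tensor whose $i$th derivative is bounded by $C_ir^{\mu-i}$ for every $i$.

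A *piece* is an ASD AE manifold $(N,g,\sigma)$, with $S=-1$, that consists of a compact set and finitely many model ends. On these ends we require
$$g=|dx|^2+\vartheta^2+O(r^{-1}),\qquad \sigma=x_3+O(1).$$
Extend $r$ to a smooth positive function on $N$. We call $N$ *unobstructed* if
$$\mathcal D^*\psi=0\quad\text{and}\quad\int r^{-1/2}|\psi|^2<\infty\qquad\text{imply}\qquad\psi=0. \tag{3.1}$$

Condition (3.1) holds whenever $g$ is scalar-flat. Indeed, (2.4) applied to cutoffs of $\psi$ gives $\nabla\psi=0$, and then integrability forces $\psi=0$.

### 3.2. The Atiyah–Hitchin manifolds

We use the following facts from [3]; see also [13, §3].

The Atiyah–Hitchin manifold $D_0$ is a complete hyperkähler manifold that retracts onto $\mathbb{RP}^2$. Its rescaled double cover $D_1$ is a plane bundle over a sphere of self-intersection $-4$.

The end of $D_\nu$ is the quotient of the model end of charge $2\nu-4$ by a free involution that covers $x\mapsto-x$ and reverses $\vartheta$. The fibre generates $\pi_1(D_\nu)$. On the end, the hyperkähler triple is
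$$\omega_i=dx_i\wedge\vartheta+*dx_i+O(r^{-1}).$$

There is an isometric $SU(2)$-action, which on the end is the standard lift of the rotations. Its generators $X_i$ cover $x\times e_i$ and satisfy $\mathcal L_{X_j}\omega_k=\omega_i=-\mathcal L_{X_k}\omega_j$.

It follows that $\omega_i=d\alpha_i^D$, where
$$\alpha^D_i:=\tfrac12(X_j\lrcorner\,\omega_k-X_k\lrcorner\,\omega_j)=x_i\vartheta+\tfrac12(x\times dx)_i+O(1). \tag{3.2}$$
The argument given after (3.1) shows that $D_\nu$ also satisfies (3.1).

### 3.3. A piece of charge one

The manifolds $D_\nu$ have negative charge, so we need a source of positive charge. The metric below is one of the toric scalar-flat Kähler metrics of [21, 1], and its Einstein scale comes from the Calderbank–Pedersen ansatz [5]. We verify what we need directly.

**Proposition 3.1.** *There is an unobstructed piece $T$, diffeomorphic to $\mathbb R^4\#\overline{\mathbb{CP}}{}^2$, with a single end, of charge 1.*

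**Proof:** Let $\sigma(\varrho,\eta)$, for $\varrho>0$, solve
$$\sigma_{\varrho\varrho}+\sigma_{\eta\eta}=\sigma_\varrho/\varrho. \tag{3.3}$$
With two further coordinates $\phi,t$, put
$$\alpha_1=\sigma_\eta\,d\varrho-\sigma_\varrho\,d\eta,\qquad\alpha_2=\varrho\,d\phi,\qquad\alpha_3=\eta\,d\phi-dt .$$
Set $h=\sigma/\varrho-\sigma_\varrho$ and $\kappa=\sigma_\eta^2-h\sigma_\varrho$. Set also $\xi_1=h\alpha_2-\sigma_\eta\alpha_3$ and $\xi_2=\sigma_\eta\alpha_2-\sigma_\varrho\alpha_3$. Then $\xi_1\wedge\xi_2=\kappa\,\alpha_2\wedge\alpha_3$, and (3.3) gives
$$B_1=\kappa\,d\varrho\wedge d\eta+\alpha_2\wedge\alpha_3,\qquad B_2+iB_3=(d\varrho+i\,d\eta)\wedge(\xi_1+i\xi_2).$$
Where $\kappa>0$, this is a standard frame for
$$g=\kappa(d\varrho^2+d\eta^2)+\kappa^{-1}(\xi_1^2+\xi_2^2).$$
So $(g,\sigma)$ is ASD AE by Proposition 2.1.

The $(1,0)$-forms determined by $B_3$ are spanned by
$$\zeta=(\alpha_1+i\alpha_2)/\varrho\qquad\text{and}\qquad h\,d\varrho-\sigma_\eta\,d\eta+i\alpha_3-\eta\zeta .$$
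By (3.3), these two forms and $B_3$ are closed. So $g$ is Kähler, and being ASD it is scalar-flat.

Now let $r_\pm=(\varrho^2+(\eta\pm\frac12)^2)^{1/2}$, and take the solution $\sigma=\eta+\frac12(r_+-r_-)$ of (3.3). Use the coordinates $u=r_++r_-\ge1$ and $v=r_+-r_-\in[-1,1]$. Then
$$\eta=\tfrac12uv,\qquad\varrho^2=\tfrac14(u^2-1)(1-v^2),\qquad\sigma=\tfrac12v(u+1).$$
With $Z=(u+1)(u+1-v^2)\ge2$, we find
$$\kappa=\frac{Z}{u^2-v^2}>0,\qquad B_3=d\big(\tfrac12\varrho^2+\tfrac14u\big)\wedge d\phi+d\sigma\wedge dt .$$
Writing $B_3=du\wedge\theta_u+dv\wedge\theta_v$, the metric is
$$g=\frac Z4\Big(\frac{du^2}{u^2-1}+\frac{dv^2}{1-v^2}\Big)+\frac4Z\Big((u^2-1)\theta_u^2+(1-v^2)\theta_v^2\Big). \tag{3.4}$$
We take $(\phi,t)$ modulo the lattice generated by $(2\pi,\pm\pi)$.

*Smoothness.* Put $\vartheta'=\frac12d\phi+v\,dt$. Then
$$g_*=\frac{du^2}{u^2-1}+(u^2-1)\vartheta'^2+\frac{dv^2}{1-v^2}+4(1-v^2)dt^2$$
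is a smooth metric on a plane bundle $T$ over $S^2$. The base has height $v$ and longitude $2t$, and $u$ is the hyperbolic cosine of the fibre radius. The orientation $B_3^2$ is that of $du\wedge\vartheta'\wedge dv\wedge dt$, and with it the Euler number is $-1$.

The forms $\mu_1=(u^2-1)\vartheta'$ and $\mu_2=(1-v^2)dt$ are smooth on $T$, and
$$2\theta_u=(u(1-v^2)+1)\vartheta'-uv\mu_2,\qquad 2\theta_v=(u+1)(1+v^2(u-1))\,dt-v\mu_1 .$$
The coefficient of $\vartheta'$ here equals $Z/2$ at $u=1$. The coefficient of $dt$ equals $Z$ at $v=\pm1$. Hence $g-\frac Z4g_*$ is a quadratic form in $\mu_1,\mu_2$ with smooth coefficients. Also $dv_g=\frac Z8dv_{g_*}$. So $g$ is a smooth Riemannian metric on $T$, and the equations hold on $T$ by continuity.

*The end.* Put $\vartheta=dt+\frac v2d\phi$. Then
$$4\theta_u=(u+1)(1-v^2)d\phi+2v\vartheta,\qquad4\theta_v=(u+1)(2\vartheta-uv\,d\phi).$$
Let $x\in\mathbb R^3$ have radius $u/2$, longitude $\phi$ and $x_3=uv/2$. Then (3.4) gives $g=|dx|^2+\vartheta^2+O(r^{-1})$, and $\sigma=x_3+O(1)$. Moreover
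$$B_3=dx_3\wedge\vartheta+dx_1\wedge dx_2+O(r^{-1}),\qquad d\vartheta=\tfrac12dv\wedge d\phi=\tfrac12*d(1/r).$$
So the orientation is that of the model end, and the charge is 1. Since $g$ is scalar-flat, $T$ is unobstructed. $\square$

### 3.4. Conformally flat pieces

Call a piece *flat* if it is conformally flat and its ends have charge zero, with $g=|dx|^2+dt^2$ and $\sigma=x_3$ exactly. On a conformally flat AE manifold with $S=-1$, the local conformal Killing fields that preserve the scale form a flat bundle $\mathbb V$. Its fibre is $\mathfrak{so}(4,1)$.

**Proposition 3.2.** *A flat piece $N$ with $H^2(N;\mathbb V)=0$ is unobstructed.*

**Proof:** Let $\psi$ be as in (3.1). On an end its components are harmonic, so the nonconstant Fourier modes in $t$ decay exponentially. The invariant part is a decaying symmetric trace-free tensor on an exterior region of $\mathbb R^3$, and its divergence and curl vanish. It is therefore the Hessian of a decaying harmonic function. Hence $\psi=O(r^{-3})$.

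Off $\Sigma$, a local section $K$ of $\mathbb V$ is a Killing field of the hyperbolic metric $g^o$. Let $\mu_K$ be the self-dual part of its derivative, normalised by $d^A\mu_K=K\lrcorner\,F$. With $\psi^o=\sigma^3\psi$, put
$$\Psi(K)=\sum\psi_{ij}\,\sigma(\mu_K)_i\,\omega_j=\sum\psi^o_{ij}(\mu_K)_iF_j .$$

In a Euclidean chart with $\sigma=x_3$, the algebra $\mathfrak{so}(4,1)$ is graded by the degree $d\in\{0,1,2\}$ of the coefficients of $K$. The Killing form pairs degree $d$ with degree $2-d$, and $\sigma\mu_K$ is polynomial of degree $d$. Thus $\Psi$ is a smooth 2-form on $N$ with values in $\mathbb V^*\cong\mathbb V$.

The form $\Psi$ is closed. This is because $d^A(\sum_j\psi^o_{ij}F_j)=0$ by Lemma 2.2, while
$$\sum\psi^o_{ij}(K\lrcorner F_i)\wedge F_j=\tfrac12K\lrcorner\sum\psi^o_{ij}F_i\wedge F_j=0 .$$
At a point off $\Sigma$, $\Psi$ takes values in one $\mathfrak{so}(3)$ factor of the isotropy algebra, where the Killing form is definite. Therefore
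$$\langle\Psi\wedge\Psi\rangle=c\,\sigma^2|\psi|^2dv,\qquad c\ne0 .$$

By hypothesis $\Psi=d\beta$. By Stokes' theorem, it suffices to show that the integral of $\langle\beta\wedge\Psi\rangle$ over each cross-section $S^1\times S^2_R$ tends to zero.

On such a cross-section write $\Psi=\Psi_t+dt\wedge\Xi_t$ and $\beta=\beta_t+f_t\,dt$. Changing $\beta$ by an exact form does not affect the integral, so we may suppose that each $\beta_t$ is coexact on $S_R^2$. Then $d\beta_t=\Psi_t$ and $df_t=\partial_t\beta_t-\Xi_t$. Hodge theory on $S^2_R$ gives, componentwise,
$$\|\beta_t\|_{L^2}\le R\|\Psi_t\|_{L^2},\qquad\|f_t-\bar f_t\|_{L^2}\le R\|\Xi_t\|_{L^2},$$
where $\bar f_t$ is the mean of $f_t$. This mean contributes nothing to the integral, because $\Psi_t$ is exact.

For $0\le t\le2\pi$ and $K$ of degree $d$, we have $|\Psi(K)|\le CR^{d-3}$. So the integral is at most
$$CR\cdot R^2\cdot R^{d-3}R^{-1-d}=C/R .$$
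Hence $\psi=0$. $\square$

## 4. Gluing along collapsing circles

Write points of the unit sphere $S^3$ as $(y_0,y)\in\mathbb R\times\mathbb R^3$, and let $\iota(y_0,y)=(y_0,-y)$. A *vertex* is specified by two numbers $\nu_\pm\in\{0,1\}$ and finitely many *marked points* $p$ of the equatorial $\mathbb{RP}^2=\{y_0=0\}/\iota$. The marked points carry integer charges with
$$\sum_pq(p)=4-\nu_+-\nu_-. \tag{4.1}$$

Let $U$ be $S^3/\iota$ with the two poles and the marked points removed. Circle bundles over $U$ with orientable total space are classified by a twisted Euler class. By duality this class lies in $H_1(\bar U,\partial\bar U)\cong\tilde H_0(\partial\bar U)$, where $\bar U$ is the natural compactification. So the bundles correspond to assignments of degrees to the ends that sum to zero.

By (4.1) there is such a bundle with degrees $\nu_\pm-2$ at the poles and $q(p)$ at the marked points. On its double cover, choose a connection form $\vartheta$ that is reversed by $\iota$. We take it to agree with the model connection near each puncture, in normal coordinates $x$. At marked points we arrange that $\partial_3=\nabla y_0$.

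Take finitely many vertices and pieces, together with a charge-preserving bijection between the marked points and the ends of the pieces. Attach $D_{\nu_\pm}$ at the poles of each vertex, and attach the pieces at the marked points. This gives a closed oriented manifold $M$.

**Theorem 4.1.** *If all the pieces are unobstructed, then $M$ carries a proper ASD AE structure.*

### 4.1. The approximate solution

Let $\ell>0$ be small. All constants below are independent of $\ell$. We multiply the coordinate $x$ of each attached space by $\ell$, and glue over the regions $\ell^{1/2}\le|x|\le2\ell^{1/2}$.

We use two smooth positive weights.

- The weight $\rho$ equals $|x|$ near each puncture, equals $\ell r$ on the attached spaces, and is comparable to 1 elsewhere.
- The weight $w$ equals $\rho$ near the poles and on the $D_\nu$. It equals 1 near the marked points and on the pieces, and is comparable to 1 elsewhere.

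From now on, $f=O(\epsilon)$ means that $\rho^i|\nabla^if|\le C_i\epsilon$ for every $i$.

We define $(E,\sigma,\alpha)$ on each part of $M$.

*On a piece,* take $E=\Lambda^+$, the AE structure $(\ell^2g,\ell\sigma)$, and the $\sigma$-connection (2.1).

*On $D_{\nu_\pm}$,* take $E$ trivial and $(\sigma,\alpha)=\pm(1,\ell^2\alpha^D)$.

*On a vertex,* we start from $\mathbb R\times S^3$ with $\sigma=y_0$. This is AE, because $y_0^{-2}(dt^2+g_{S^3})$ is hyperbolic. Identifying $\Lambda^+$ with $TS^3$, formula (2.1) reads $\alpha=\alpha^h-\nabla\sigma\,dt$, where $\alpha^h$ is pulled back from $S^3$. On our circle bundle we take
$$\sigma=y_0,\qquad\alpha=\alpha^h-\nabla\sigma\,\ell\vartheta .$$
This is invariant under $\iota$, acting on $E=TS^3$ by $-d\iota$, so it descends.

Next we compare the definitions where $\rho\asymp\ell^{1/2}$. On a vertex use the radially parallel frame of $TS^3$. On the end of a piece use the frame of $\Lambda^+$ closest to the model one. Near a marked point, (2.1) shows that both definitions satisfy
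$$\sigma=x_3+O(\rho\ell^{1/2}),\qquad\alpha_i=-\partial_3\lrcorner(dx_i\wedge\ell\vartheta+*dx_i)+O(\ell^{1/2}).$$
Near a pole, both satisfy
$$\pm\sigma=1+O(\ell),\qquad\pm\alpha_i=x_i\ell\vartheta+\tfrac12(x\times dx)_i+O(\rho\ell^{1/2}).$$
For $D_\nu$ this is (3.2). For the vertex it follows from (2.1), since $\pm\nabla\sigma=-x+O(\rho^3)$ and $\Gamma_i=-\frac12(x\times dx)_i+O(\rho^3)$.

We identify the bundles by these frames, and interpolate $\sigma$ and $\alpha$ with a cutoff function of $\rho/\ell^{1/2}$.

To state the error, fix a small $c>0$. For $z\in M$, let $U_z$ be the part of $M$ lying over a ball of radius $c\rho(z)$ in the base. In the compact cores of the attached spaces, use a ball in $M$ instead. Unwrapping the circle gives a domain $\tilde U_z$ of diameter comparable to $\rho(z)$, which covers $U_z$ with multiplicity comparable to $\rho(z)/\ell$.

On $\tilde U_z$ use coordinates rescaled by $\rho(z)^{-1}$. With $\rho$ and $w$ evaluated at $z$, put
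$$\lambda=w^2,\qquad\sigma'=w\sigma/\rho,\qquad\alpha'=\alpha/(\rho w).$$
Then $B=\rho^2B'$ and $\mathcal Q=\rho^3w\,\mathcal Q_\lambda(\sigma',\alpha')$.

**Lemma 4.2.** *For small $\ell$, the data $(\lambda,\sigma',\alpha')$ are uniformly admissible and uniformly bounded in every $C^s(\tilde U_z)$. In these norms they differ from exact data by at most $C_s\,\epsilon(z)$, where $\epsilon=\min(\ell^{1/2},\ell/\rho)$.*

**Proof:** On the pieces the data are exact. On $D_\nu$ they become exact when $\lambda=\rho^2\le C\ell$ is replaced by zero.

On a vertex we can trivialise locally so that $\ell\vartheta=dt+O(\ell/\rho)$. Since $\nabla\sigma=O(w)$, the normalised data are within $C\ell/\rho$ of those of $\mathbb R\times S^3$.

In the gluing regions the claim follows from the expansions above. $\square$

Let $g=g_B$ be the resulting metric on $M$. By Lemma 4.2,
$$|W^+|\le C\ell^{1/2}\rho^{-2}.$$
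On compact subsets of each attached space, $\ell^{-2}g$ converges smoothly to the original metric as $\ell\to0$. On $\{\rho\ge R\ell\}$, the metric $g$ is locally $dt^2+g_{S^3}+O(R^{-1}+\ell^{1/2})$.

### 4.2. The linear estimate

Put $\gamma=\frac78$ at the poles and $\gamma=\frac38$ at the marked points. On a vertex let
$$\Omega=C_0+\sum\chi\,\rho^{-\gamma},$$
where the sum is over the punctures and each $\chi$ is a fixed cutoff near its puncture. On the attached spaces let $\Omega=C_0+\rho^{-\gamma}$. Then
$$\Omega^4\asymp w^{-2}\rho^{-3/2}.$$

On $S^3$ we have $\Delta\rho^{-\gamma}=\gamma(1-\gamma)\rho^{-\gamma-2}+O(\rho^{-\gamma})$, and $0<\gamma<1$. So for large $C_0$, $(\Delta+1)\Omega$ is bounded below on the punctured $S^3$ by a positive multiple of $\rho^{-2}\Omega$. Since $S^3$ has scalar curvature 6, we can fix $R$ so large that, for small $\ell$,
$$6\Delta_g\Omega+\mathrm{Sc}_g\,\Omega\ge c\rho^{-2}\Omega\quad\text{on }\{\rho\ge R\ell\}. \tag{4.2}$$
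On the rest of $M$ the left side is at least $-C\rho^{-2}\Omega$.

**Proposition 4.3.** *For small $\ell$ and all $\psi\in\Gamma(S^2_0\Lambda^+)$,*
$$\int\Omega^{-4}\rho^{-2}|\psi|^2\le C\int\Omega^{-4}|\mathcal D^*\psi|^2 .$$

**Proof:** The scalar curvature of $\Omega^2g$ is $\Omega^{-3}$ times the left side of (4.2). Apply (2.4) to $\Omega^{-3}\psi$ in this metric. Using Lemma 2.2 and the bound on $W^+$, we obtain
$$\int\Omega^{-4}\rho^{-2}|\psi|^2\le C\int\Omega^{-4}|\mathcal D^*\psi|^2+C\int_{\rho\le R\ell}\Omega^{-4}\rho^{-2}|\psi|^2. \tag{4.3}$$

Suppose that the proposition fails along a sequence $\ell\to0$. Normalise the left side of (4.3) to be 1, so that the first term on the right tends to zero. Along a subsequence, a definite part of the left side then lies in the region $\{r\le R\}$ of one attached space.

Rescale that space to its original size, and rescale $\psi$ accordingly. Formula (2.4), applied with cutoffs, gives local $H^1$ bounds. By Rellich's theorem and Fatou's lemma we obtain a nonzero limit with
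$$\mathcal D^*\psi=0,\qquad\int r^{4\gamma-2}|\psi|^2<\infty .$$
Since $4\gamma-2\ge-\frac12$, this contradicts (3.1). $\square$

For $a\in\Omega^1(\Lambda^+)$ and $e\in\Gamma(S^2_0\Lambda^+)$, define
$$\|a\|^2=\frac1\ell\sum_{i\le4}\int\Omega^4\rho^{2i}|\nabla^ia|^2,\qquad\|e\|^2=\frac1\ell\sum_{i\le3}\int\Omega^4\rho^{2i+2}|\nabla^ie|^2 .$$
Their normalised forms on $\tilde U_z$ are $a'=a/(\rho w)$ and $e'=\rho e/w$. For a cover of $M$ by sets $U_z$ with bounded overlap, we have, uniformly in $\ell$,
$$\|a\|^2\asymp\sum_z\rho(z)^{3/2}\|a'\|^2_{H^4(\tilde U_z)},\qquad\|e\|^2\asymp\sum_z\rho(z)^{3/2}\|e'\|^2_{H^3(\tilde U_z)}. \tag{4.4}$$

**Corollary 4.4.** *The operator $\mathcal D$ has a right inverse $\mathcal P$ with $\|\mathcal Pe\|\le C\|e\|$.*

**Proof:** By Proposition 4.3 and the Lax–Milgram theorem, the elliptic equation $\mathcal D\,\Omega^{-4}\mathcal D^*\psi=e$ has a unique solution, and
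$$\int\Omega^{-4}\rho^{-2}|\psi|^2\le C\int\Omega^4\rho^2|e|^2 .$$
Put $\mathcal Pe=\Omega^{-4}\mathcal D^*\psi$. Interior elliptic estimates hold uniformly on the rescaled domains $\tilde U_z$. Summing them as in (4.4) gives the bound. $\square$

### 4.3. The exact solution

**Proof of Theorem 4.1:** Keeping $\sigma$ fixed, expand
$$\mathcal Q(\alpha+a)/dv=e_0+\mathcal Da+\mathcal Ea+\mathcal R(a),$$
where $\mathcal E$ is linear and $\mathcal R$ collects the quadratic and cubic terms.

The coefficients of $\mathcal E$ depend smoothly on finitely many derivatives of the normalised data. By Lemma 2.2 and the remark following (2.4), they vanish for exact data. So Lemma 4.2 gives
$$\|\mathcal Ea\|\le C\ell^{1/2}\|a\|.$$
The same lemma bounds the error term:
$$\|e_0\|^2\le C\int_0^1\rho^{1/2}\min(\ell^{1/2},\ell/\rho)^2\,d\rho\le C\ell^{7/4}.$$

Since $\rho\ge c\ell$, (4.4) gives
$$\sup_z\|a'\|_{H^4(\tilde U_z)}\le C\ell^{-3/4}\|a\|. \tag{4.5}$$
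By (2.3), the normalised $\mathcal R$ is a polynomial in $a'$ and $da'$ with bounded coefficients. Also $H^3$ is an algebra in dimension four. Hence, for $\|a\|,\|b\|\le\ell^{3/4}$,
$$\|\mathcal R(a)-\mathcal R(b)\|\le C\ell^{-3/4}(\|a\|+\|b\|)\,\|a-b\| .$$

It follows that, for small $\ell$, the map
$$e\mapsto-e_0-\mathcal E\mathcal Pe-\mathcal R(\mathcal Pe)$$
is a contraction of a ball of radius $C\ell^{7/8}$. Its fixed point gives $a=\mathcal Pe$ with $\mathcal Q(\alpha+a)=0$.

By (4.5), $a'$ has $C^1$ norm at most $C\ell^{1/8}$, so $\alpha+a$ is admissible. We have $a=\Omega^{-4}\mathcal D^*\psi$ with $\psi\in H^5$. Thus $\psi$ is a solution, with Hölder continuous second derivatives, of a second order elliptic system with smooth coefficients. So it is smooth.

Proposition 2.1 now gives an ASD AE structure with $S=-1$. It is proper because $\sigma$ changes sign. $\square$

## 5. Examples

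### 5.1. The definite examples

For $j\in\{2,3,4\}$, choose $\nu_++\nu_-=4-j$ and take a vertex with $j$ marked points of charge 1. Attach a copy of $T$ at each, and call the result $X_j$. By Theorem 4.1 it has a proper ASD AE structure.

**Proposition 5.1.** *$X_j$ is diffeomorphic to $(4+j)\overline{\mathbb{CP}}{}^2$.*

**Proof:** We have $X_j=X'\#j\overline{\mathbb{CP}}{}^2$, where $X'$ is obtained by attaching Taub–NUT spaces in place of the copies of $T$. So we must show that $X'\cong4\overline{\mathbb{CP}}{}^2$.

The fundamental group of the vertex is generated by loops in the end of $D_{\nu_+}$. The fibre generates $\pi_1(D_{\nu_\pm})$ and is contractible in Taub–NUT space. So $X'$ is simply connected. Also
$$\chi(X')=(\nu_++1)+(\nu_-+1)+j=6,$$
so $b_2(X')=4$.

The complement of the two $D_\nu$ has a double cover with a circle action, whose $2j$ fixed points are the Taub–NUT centres. Join these in $\iota$-related pairs by disjoint arcs in the base. Over the arcs lie disjoint spheres of self-intersection $-2$, as in the Gibbons–Hawking ansatz.

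The involution reverses the fibres and exchanges the endpoints of each arc, and the base is simply connected. So it fixes the homology classes of these spheres. Their images in $X'$ are therefore $j$ orthogonal classes of square $-4$. The core spheres of the copies of $D_1$ supply $\nu_++\nu_-$ more. Hence $X'$ is negative definite.

Finally, $X'$ has a smooth circle action. To see this, move the $j$ centres in the base onto the axis of a rotation field $V$ of the variable $y$. This does not change the diffeomorphism type. Choose $\vartheta$ with $V$-invariant curvature. Lift $V$ horizontally and add the vertical component $f$, where $f$ is the unique $\iota$-odd solution of $df=-V\lrcorner\,d\vartheta$.

By uniqueness, near each pole the lift is a generator of the $SU(2)$-action on $D_\nu$. Near each centre it is a Killing field of Taub–NUT space. So it extends to a Killing field of some metric on $X'$, and the closure of its flow contains a circle.

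A closed simply connected 4-manifold with a nontrivial smooth circle action is a connected sum of copies of $\mathbb{CP}^2$, $\overline{\mathbb{CP}}{}^2$ and $S^2\times S^2$. This is the theorem of Fintushel and Pao [12, 23], combined with the three-dimensional Poincaré conjecture. Hence $X'\cong4\overline{\mathbb{CP}}{}^2$. $\square$

**Remark:** In $T$, the set $\Sigma=\{v=0\}$ is a solid torus, and $\partial_t$ has isotropy $\mathbb Z_2$ along its core. So the scale singularity set of $X_j$ is Seifert fibred over $\mathbb{RP}^2$, with $j$ exceptional fibres of order two.

### 5.2. Two flat pieces

Take two copies of $S^1\times\mathbb R^3$ with $\sigma=x_3$. Form their conformal connected sum at points of $\Sigma$, using an inversion composed with a reflection in $t$. This is a flat piece $N_1$ with two ends. It is homotopy equivalent to $S^1\vee S^1\vee S^3$, so $H^2(N_1;\mathbb V)=0$.

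Next let $Y$ be an oriented hyperbolic surface, and let $\sigma$ be the height function on the unit sphere $S^2$. Then $Y\times S^2$ is conformally flat and AE, with $S=-1$, since
$$\mathbb H^2\times S^2\quad\text{is}\quad\big(|x|^{-2}(dt^2+|dx|^2),\ x_3/|x|\big).$$
After conformal rescaling, each cusp of $Y$ gives a flat end.

A closed geodesic of length $L$ in $Y$ has the model neighbourhood $\mathbb H^2/\mathbb Z$, with metric $ds^2+\cosh^2\!s\,dt^2$. Dividing by $\cosh^2s$ gives a conformal identification
$$(\mathbb H^2/\mathbb Z)\times S^2\cong(\mathbb R/L\mathbb Z)\times\big(S^3\setminus\{(0,\pm e)\}\big),\qquad\sigma=y_0,\quad\tanh s=y\cdot e. \tag{5.1}$$
Here $e\in\mathbb R^3$ is any unit vector.

Suppose that $Y$ is noncompact, and that a simple closed geodesic separates it into two parts with nonabelian fundamental groups. We *bend* $Y\times S^2$, in the sense of [20], by cutting along this geodesic and regluing with a small rotation of $y$ that moves $e$. This changes neither the ends nor the diffeomorphism type.

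The parallel sections of $\mathbb V$ on the two sides are the rotations about $e$ and about its image, respectively. So after bending there are no nonzero global ones. Since $Y$ retracts to a graph,
$$H^2(Y\times S^2;\mathbb V)=H^0(Y;\mathbb V)=0. \tag{5.2}$$
Let $N_2$ be the flat piece obtained in this way from a four-punctured sphere. By Proposition 3.2, both $N_1$ and $N_2$ are unobstructed.

**Proof of Theorem 1.1:** Take $V\ge3m+1$ vertices of the kind used for $X_j$, with extra marked points of charge zero. Join them into a tree using $m$ copies of $N_2$ and $V-3m-1$ copies of $N_1$. Attach $k$ further copies of $N_1$, each with both ends at one vertex. By Theorem 4.1, the resulting manifold $M$ has a proper ASD AE structure.

It remains to identify $M$. A marked point of charge zero removes a neighbourhood of a fibre from $X_j$. Attaching $S^1\times\mathbb R^3$ would restore it. So each $N_1$ in the tree performs a connected sum, and each of the others adds a summand $S^1\times S^3$.

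Since $X_j$ is simply connected, the remaining fibres that we remove are isotopic to standard circles in disjoint balls. Removing each one therefore adds a summand $D^2\times S^2$. These summands cap off the four ends of $N_2$. By Gluck's classification of the diffeomorphisms of $S^1\times S^2$ [14], the result is an $S^2$-bundle over $S^2$. In the presence of a summand $\overline{\mathbb{CP}}{}^2$, either bundle may be replaced by $\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2$.

By Proposition 5.1, $M$ is thus the manifold in the theorem, with
$$n=m+\sum_{\text{vertices}}(4+j).$$
This takes every value in $[m+6V,\,m+8V]$. For $V\ge3$, consecutive intervals leave no gaps. So we obtain exactly the stated range of $n$.

Finally, $2\chi+3\tau=4-4k+5m-n<0$, so $M$ has no Einstein metric. $\square$

**Proof of Corollary 1.2:** The intersection form of $M\#n\overline{\mathbb{CP}}{}^2$ is odd. It is diagonal, by the classification of indefinite forms or, in the definite case, by Donaldson's theorem. By Freedman's theorem, the manifold is then homeomorphic to one of those in Theorem 1.1. See [8, Chapter 1] for these results. $\square$

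### 5.3. Fundamental groups

**Proof of Theorem 1.3:** We can write $G$ as the fundamental group of a closed oriented surface of positive genus, modulo finitely many essential simple closed curves $c_i$, which may cross one another. To do this, draw the relations of a presentation on a surface. Remove their self-crossings by adding handles, and kill the unwanted generators (cf. [2]).

Delete two points from a disc disjoint from the $c_i$. Give the resulting surface $Y$ a complete hyperbolic metric of finite area, and make the $c_i$ geodesic. Let $N_0$ be $Y\times S^2$, bent along the geodesic that encloses the two cusps. By (5.2), $H^2(N_0;\mathbb V)=0$.

Choose distinct points $p_i$ on the equator of $S^2$. The loops $c_i\times\{p_i\}$ are disjoint and avoid the bending region. In the model (5.1), such a loop is $(\mathbb R/L\mathbb Z)\times\{(0,e')\}$, where $e'$ is a unit vector. Now use (5.1) again, with $e'$ in place of $e$. This identifies a small punctured tubular neighbourhood of the loop with $\{s>d\}\times S^2$, for some large $d$.

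We claim that there is a hyperbolic punctured disc $Y_i$, with cusps at the punctures, whose boundary is a geodesic of length $L$ with an embedded collar of width greater than $d+2$. To construct it, start with the funnel $\{s\ge0\}$. Divide its circle at infinity into a large even number of equal arcs, and remove the half-planes that they bound. Glue the resulting sides in adjacent pairs by parabolic maps. By symmetry, the resulting punctures are all cusps.

Now open one cusp to a very short geodesic, which hardly changes the collar. Along it attach a pair of pants with two cusps, and bend $Y_i\times S^2$ there.

Let $Z_i$ be the part of this bent manifold with the collar $\{s\le d\}$ removed. Replace the tubular neighbourhood $\mathcal T_i$ of the $i$th loop by $Z_i$, gluing along $\{d<s<d+1\}\times S^2$. This produces a flat piece $N$.

We show that $H^2(N;\mathbb V)=0$. All cohomology here has coefficients in $\mathbb V$. By (5.2), $H^2(Z_i)=0$. So every class in $H^2(N)$ comes from
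$$H^2\big(N,\textstyle\bigcup Z_i\big)\cong H^2\big(N_0,\textstyle\bigcup\mathcal T_i\big).$$
Since $H^2(N_0)=0$, every class in this group is the coboundary of a class in $\bigoplus H^1(\mathcal T_i)\cong\bigoplus H^1(\partial\mathcal T_i)$. A punctured disc retracts onto a graph containing its boundary, so $H^1(Z_i)\to H^1(\partial\mathcal T_i)$ is onto. Hence these coboundaries vanish in $H^2(N)$. By Proposition 3.2, $N$ is unobstructed.

Attach each end of $N$ to its own vertex, as in the proof of Theorem 1.1. Attach any number of further vertices using copies of $N_1$. Theorem 4.1 applies to the resulting manifolds.

Topologically, each end is capped by $(D^2\times S^2)\#X_j$. This fills in the punctures of $Y$ and of the $Y_i$, and so it kills exactly the loops $c_i$. The fundamental group is therefore $G$. Varying the number of vertices and the values of $j$ gives the connected sum of one fixed manifold with any sufficiently large number of copies of $\overline{\mathbb{CP}}{}^2$. Take $M_G$ to be one of these, far enough along.

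Each blow-up lowers $2\chi+3\tau$ by one, so the Hitchin–Thorpe inequality fails for large $n$. $\square$
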